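# Quantum Pumping of an Interacting Condensate: Streaming Law and Quantized Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the adiabatic pumping laws of a repulsive condensate in an open one-dimensional channel from the nonlinear Schrödinger equation, for barriers of any strength and with proved error bounds. If the channel stays open, there is no geometric pumping. A condensate at rest is pumped only at second order in the frequency, with a coefficient that we give in closed form. If a tunnel gate closes the channel for part of the cycle, the transfer converges to an explicit integer multiple of the Luttinger parameter.

---

A slowly cycled scatterer can move particles without a bias [1,2]. For independent fermions the transfer per cycle is geometric, and the formula for it is a theorem [3]. Das and Aubin [4] obtained its counterpart for ideal bosons and proposed an atom-chip test. They treated interactions by simulating the nonlinear Schrödinger equation (NLSE), as did later wave-packet work [5]. Analytical studies of interacting pumps include few-mode traps [6] and perturbative backscattering in a Luttinger liquid [7,8]. The latter predicts that the transfer vanishes at low frequency when the Luttinger parameter $K$ exceeds one. The adiabatic theorems of Ref. [9] concern bound condensates, with no leads to pump into. To our knowledge, the formula of Ref. [4] has had no counterpart for the interacting NLSE.

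We supply one in two parts. Theorem 1 gives the leading transfer of a localized pump of arbitrary shape and strength. This transfer comes from the nonlinearity of the emitted sound, an acoustic streaming effect [10] that the linear Luttinger model omits. Theorem 2 shows that a gate which closes completely restores a finite adiabatic transfer, quantized in units of $K$ atoms. Two ingredients are known from effective theories: a localized defect radiates phonons through its depletion and phase drop [11], and phonons damp a weak link ohmically [11,12]. Both are derived here from the NLSE. Related quantization effects are quantum Hall pumps of fractional charge [13] and atomic Shapiro steps [14].

**Condensate in an open channel:** Let the atoms have mass $M$, coupling $g>0$, density $n_0$ far from the pump, and sound speed $c_s=\sqrt{gn_0/M}$. We measure length, energy and density in units of $\hbar/Mc_s$, $gn_0$ and $n_0$. Atom numbers are then in units of $K/\pi$, where $K=\pi\hbar n_0/Mc_s$. The NLSE reads

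$$
i\psi_t=H\psi+(|\psi|^2-1)\psi,\qquad H=-\tfrac12\partial_x^2+V(x,s),\qquad s=\epsilon t. \tag{1}
$$

Here $\epsilon=\hbar\omega/gn_0$ is the pump frequency. Dots denote $\partial_t$ and primes denote $\partial_s$. The potential is a real finite measure supported in $|x|\le R$. It is smooth in $s$ in total variation norm, and constant for $s\le0$. This includes wells, fixed delta barriers of varying strength, and moving smooth barriers. We work on a fixed interval of $s$, and the positive constants $c,C$ do not depend on $\epsilon$.

For a condensate with wavevector $k$, write $\psi=fe^{i(kx-k^2t/2+\theta)}$, $n=f^2$, $u=k+\theta_x$ and $j=nu$. Then

$$
n_t+j_x=0,\qquad \theta_t+\mu=0,\qquad \mu=\tfrac12(u^2-k^2)+n-1+\frac{Hf}{f}. \tag{2}
$$

The *frozen state* at time $s$ has $j=k$ and $\mu=0$. We denote its amplitude by $\rho>0$, with $\rho-1\in H^1$, and its density by $m=\rho^2$. Linearizing its equation in $\rho$ gives the operator

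$$
L=H+3m-1-\tfrac12k^2-\frac{3k^2}{2m^2}. \tag{3}
$$

We call the flow *subcritical* if $|k|<1$ and there is a smooth family of frozen states with $L\ge c$, constant or periodic in $s$ wherever $V$ is. Outside the pump, $\rho$ lies on the stable manifold of the hyperbolic equilibrium $\rho=1$. Hence $\rho-1$ and its derivatives decay exponentially.

A condensate at rest is always subcritical. Indeed, the energy $\langle\psi,H\psi\rangle+\frac12\int(|\psi|^2-1)^2$ has a nonnegative minimizer in $1+H^1$, which is positive by uniqueness for the differential equation. The operator $A=H+m-1$ annihilates this positive function, so $A\ge0$ and $L=A+2m\ge c$. The energy is strictly convex in the density, which makes $\rho$ unique. The implicit function theorem gives smoothness in $s$, and also subcriticality for small $|k|$.

The condensate starts in the frozen state, and we consider solutions with $e^{ik^2t/2}\psi-\psi|_{t=0}\in H^1$. These exist locally and uniquely, because $H$ has a fixed form domain [15] and the cubic term is locally Lipschitz on $H^1$. They obey the usual balance laws in weak form. The energy bounds below continue them over the whole time interval.

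**Theory of open pumps:** Let $V$ be $2\pi$-periodic in $s$ after an initial ramp. Let $Q$ be the number of atoms crossing a fixed point during a given cycle, minus the background contribution $2\pi k/\epsilon$. The excess number and phase drop of the frozen state are

$$
N(s)=\int(m-1)\,dx,\qquad \Theta(s)=k\int\Big(\frac1m-1\Big)dx .
$$

For $k=0$ we also define

$$
\Phi(s)=\lim_{\ell\to\infty}\int_{-\ell}^{\ell}\frac{j_1}{m}\,dx,\qquad j_1(x,s)=-\frac12\int{\rm sgn}(x-y)\,m'(y,s)\,dy. \tag{4}
$$

*Theorem 1.* For every subcritical flow,

$$
Q=\frac{\epsilon}{32}\oint\left[\frac{(N'+\Theta')^2}{1+k}-\frac{(N'-\Theta')^2}{1-k}\right]ds+O(\epsilon^2). \tag{5}
$$

For a condensate at rest,

$$
Q=\frac{\epsilon^2}{8}\oint N'\,\Phi'\,ds+O(\epsilon^3). \tag{6}
$$

*Proof.* We construct an expansion to all orders, show that the true solution follows it, and evaluate its transfer.

*(i) Expansion.* In each lead put $X=\epsilon x$, and expand $n=1+\sum_{p\ge1}\epsilon^pn^{(p)}(X,s)$ and $\theta=\sum_{p\ge0}\epsilon^p\theta^{(p)}(X,s)$. With $D=\partial_s+k\partial_X$, Eqs. (2) with $V=0$ become

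$$
n^{(p+1)}=-D\theta^{(p)}+\cdots,\qquad (D^2-\partial_X^2)\theta^{(p)}=\cdots .
$$

Here and below, ellipses denote terms fixed at earlier orders.

The characteristic speeds $k\pm1$ have opposite signs. Therefore smooth boundary phases $b_\pm=\theta|_{X=0\pm}=\sum\epsilon^pb_{\pm,p}(s)$, constant for $s\le0$, determine smooth coefficients on $\pm X\ge0$. The leads are undisturbed for $s\le0$ and for $|X|>2s$. The function $b_{\pm,p}$ enters $\theta^{(p)}$ as $b_{\pm,p}(s-X/(k\pm1))$. The outgoing currents $I_\pm=\pm(j-k)|_{X=0\pm}$ thus have coefficients

$$
I_{\pm,p}=-b_{\pm,p-1}'+\cdots . \tag{7}
$$

Near the pump, expand $f$, $j$ and $\theta$ in $\epsilon$ at fixed $(x,s)$, starting from $f_0=\rho$ and $j_0=k$. A subscript $p$ denotes the coefficient of $\epsilon^p$. Step $p\ge1$ consists of solving

$$
\partial_x\theta_{p-1}=[\,j/n-k\,]_{p-1},\qquad \partial_xj_p=-n_{p-1}',\qquad Lf_p=-\rho\,\theta_{p-1}'-\frac{kj_p}{\rho^3}+\cdots . \tag{8}
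$$

We use functions that are locally Lipschitz in $x$ and smooth in $s$. On each side of the pump they must equal a polynomial in $x$ plus a remainder that decays exponentially with all derivatives. Products and integration preserve this class.

Inverting $L$ also preserves it. The limiting operator $-\frac12\partial_x^2+2(1-k^2)$ is bijective on polynomials. After the cut-off polynomial solutions are subtracted, the source decays exponentially, and $L\ge c$ gives an exponentially decaying solution. So Eqs. (8) are solvable, with $\alpha(s)=\theta_{p-1}(0,s)$ and $\beta(s)=j_p(0,s)$ left free. They also show that $Hf_p$ is locally Lipschitz.

The polynomial parts satisfy Eqs. (8) with $V=0$ and $\rho=1$. So does the lead series, when Taylor expanded at $X=0$ and rewritten in terms of $x$. If the two agree at earlier steps, they agree at step $p$ as soon as the constant terms of $\theta_{p-1}$ and $j_p$ agree. This requires

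$$
b_{\pm,p-1}=\alpha+\cdots,\qquad I_{\pm,p}=\pm\beta+\cdots . \tag{9}
$$

Together with Eq. (7), these conditions prescribe $\alpha'\pm\beta$. They have a unique solution with $\alpha=0$ for $s\le0$, which completes the induction.

Now truncate both series at a high order. Near the pump, truncate $f$, $j$ and $\theta(0,s)$, and obtain $\theta$ by integrating $j/f^2-k$. Join the amplitudes and phases with a smooth cutoff at $|x|\sim\epsilon^{-1/2}$. By the matching, the polynomial parts at order $p$ have degree at most $p$, so the $p$th inner terms are $O(\epsilon^{p/2})$ up to the cutoff. A high enough truncation therefore gives an approximate solution, labeled $a$, with residuals

$$
r_1=\dot n_a+\partial_xj_a,\qquad r_2=\dot\theta_a+\mu_a,\qquad \|r_1\|_{H^1}+\|r_2\|_{H^1}\le C\epsilon^5 .
$$

The vector $Y_a=(n_a,\partial_xn_a,u_a)$ is uniformly within $O(\epsilon)$ of its frozen value, and $\dot Y_a=O(\epsilon)$ uniformly. Its initial error is smaller than any power of $\epsilon$.

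*(ii) Error bound.* We use the relative energy method [16]. Put $Y=(n,n_x,u)$, $Z=Y-Y_a$, and

$$
h(Y)=\frac{n_x^2}{8n}+\frac{nu^2}{2}+\frac{n^2}{2},\qquad \mathcal F=\int\big[h(Y)-h(Y_a)-\nabla h(Y_a)\cdot Z\big]dx .
$$

At the frozen state, the quadratic part of this functional for variations $\delta n=2\rho\eta$ and $\delta u$ is

$$
\langle\eta,L\eta\rangle+\frac12\int m\Big(\delta u+\frac{k\,\delta n}{m^2}\Big)^2dx .
$$

Since $h$ is quadratic in $(n_x,u)$, the corrections are at most $C(\epsilon+\|n-n_a\|_\infty)\|Z\|_2^2$. Thus $\mathcal F$ is comparable to $\|Z\|_2^2$ while the latter is small.

The energy balance and Eqs. (2), tested against the approximate solution, give

$$
\dot{\mathcal F}=\int\dot Y_a\cdot\big[\nabla h(Y)-\nabla h(Y_a)-\nabla^2h(Y_a)Z\big]dx-\int\big[(\mu-\mu_a)r_1+(j-j_a)\partial_xr_2\big]dx .
$$

The potential cancels in $\mu-\mu_a$, so $\|\mu-\mu_a\|_{H^{-1}}+\|j-j_a\|_2\le C\|Z\|_2$. Hence $\dot{\mathcal F}\le C\epsilon\mathcal F+C\epsilon^5\sqrt{\mathcal F}$. Gronwall's inequality gives $\|Z\|_2=O(\epsilon^4)$ for $t=O(1/\epsilon)$.

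The transfer through a point differs from its local spatial average only by local integrals of the density. The expansion therefore gives $Q$ to within $O(\epsilon^3)$.

*(iii) Transfer.* The remaining calculations take place in the series. In the right lead put $v=\theta_x$ and $\lambda=v-2(f-1)$. Equations (2) imply

$$
\lambda_t+(u-f)\lambda_x=\partial_x\big(f_{xx}/2f\big).
$$

The right side is $O(\epsilon^4)$, and the characteristics arrive from the undisturbed region. Thus $\lambda$ vanishes at orders $\epsilon$ and $\epsilon^2$. To leading order $v$ depends only on $x-(1+k)t$, so $\lambda=-v_{xx}/8+O(\epsilon^4)$. Substituting $n=1+v+v^2/4-\lambda+O(\epsilon^4)$ in $j$ and $\mu$ gives, at $X=0$,

$$
I_+=(1+k)v+\Big(1+\frac k4\Big)v^2+O(\epsilon^3),
$$
$$
I_++\dot b_+=\frac{1+k}{4}v^2+\frac14v^3+\frac{1+k}{8}v_{xx}+O(\epsilon^4).
$$

We eliminate $v$, and obtain the left lead by reflection:

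$$
I_\pm+\dot b_\pm=\frac{I_\pm^2}{4(1\pm k)}+O(\epsilon^3), \tag{10}
$$
$$
I_\pm+\dot b_\pm=\tfrac14I_\pm^2-\tfrac14I_\pm^3+\tfrac18\ddot I_\pm+O(\epsilon^4)\qquad(k=0). \tag{11}
$$

These relations are local in time. Equations (8)–(10) then show successively, for $p=1,2$, that $\theta_{p-1}'$, $j_p$, $f_p$ and $\partial_x\theta_p$ are periodic after the ramp. So $b_+-b_-$ and the density near the pump are periodic through order $\epsilon^2$. By number conservation, over one cycle,

$$
2Q=\int(I_+-I_-)\,dt+O(\epsilon^3),\qquad \int(\dot b_+-\dot b_-)\,dt=O(\epsilon^3). \tag{12}
$$

At leading order, matching gives $I_++I_-=-\epsilon N'$ and $b_+-b_-=\Theta$. Hence $I_\pm=-\frac\epsilon2(N'\pm\Theta')+O(\epsilon^2)$. Equations (10) and (12) now yield Eq. (5).

For $k=0$ the leading currents $I_\pm$ are equal, and the coefficient $j_1$ is the function in Eq. (4). Since $\partial_x\theta_1=j_1/m$, we have $b_+-b_-=\epsilon\Phi+O(\epsilon^2)$. Equation (10) then gives $I_+-I_-=-\epsilon^2\Phi'+O(\epsilon^3)$. The cubic and dispersive terms in Eq. (11) agree in the two leads up to $O(\epsilon^4)$. Subtracting the two relations leaves

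$$
I_+-I_-+\dot b_+-\dot b_-=\tfrac14(I_++I_-)(I_+-I_-)+O(\epsilon^4)=\tfrac14\epsilon^3N'\Phi'+O(\epsilon^4).
$$

With Eq. (12), this proves Eq. (6). ∎

Neither formula has a frequency-independent term. The geometric pumping of ideal bosons [4] is therefore absent in a subcritical condensate once the pump is slow enough. The term in Eq. (5) is odd in $k$, so it cancels between separate runs at $\pm k$. The term in Eq. (6) changes sign when the cycle is reversed, and it depends on the timing as well as on the path.

As a first example, take a *turnstile* with barriers $U_\pm\delta(x\mp a)$, where $U_+=U_0(1+\cos s)$ and $U_-=U_0(1+\sin s)$. For weak barriers, $m=1-\sum_\pm U_\pm e^{-2|x\mp a|}+O(U_0^2)$. To first order, $N=-(U_++U_-)$ and $\Phi=\int xm'\,dx=-a(U_+'-U_-')$. Thus

$$
Q=-\frac\pi4\,aU_0^2\,\epsilon^2\,[1+O(U_0)]+O(\epsilon^3).
$$

In particular, the order $\epsilon^2$ is attained.

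A *paddlewheel* [17] is a symmetric barrier whose height and center $x_c(s)$ both vary. For a smooth profile of any strength, Eq. (4) gives $\Phi=x_cN'-x_c'\Lambda$, where $\Lambda=\int(1/m-1)\,dx$. Integrating by parts,

$$
Q=\frac{\epsilon^2}{8}\oint x_c'\Big(\tfrac12N'^2+\Lambda N''\Big)ds+O(\epsilon^3).
$$

**Theory of gated pumps:** The cancellation above occurs because the phase drop across the pump returns to its initial value. A gate can let it slip by multiples of $2\pi$.

Set $k=0$ and cut the channel at $x=0$, where we assume that $V$ has no point mass. Join the halves by adding the tunneling energy $\frac12\kappa(s)|\psi_+-\psi_-|^2$ to $\langle\psi,H\psi\rangle$. Subscripts $\pm$ on fields denote values at $x=0\pm$, and $H^1$ now refers to the two half-lines. The construction of $\rho$ is unchanged, even for $\kappa=0$. With $\varphi=\theta_+-\theta_-$, the number $q(t)$ that has crossed the gate obeys

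$$
\dot q=\kappa f_+f_-\sin\varphi . \tag{13}
$$

Let $\kappa\ge0$ be smooth and constant for $s\le0$, and let $(V,\kappa)$ return to its initial value at $s=s_f$. This allows any fixed number of cycles. Suppose that $\kappa$ vanishes exactly on $J$ disjoint intervals $[s_i,\bar s_i]\subset(0,s_f)$ of positive length, and is monotone just before and just after each. Define

$$
N_\pm(s)=\int_{\pm x>0}(m-1)\,dx,\qquad d_i=\tfrac12\big[N_--N_+\big]_{s=s_i}^{s=\bar s_i}.
$$

We write $\lfloor\cdot\rceil$ for the nearest integer.

*Theorem 2.* If no $d_i/\pi$ lies in $\mathbb Z+\frac12$, then for every $\sigma>0$ the total transfer $Q=q(s_f/\epsilon)$ satisfies

$$
Q=\pi\sum_{i=1}^J\big\lfloor d_i/\pi\big\rceil+O(\epsilon^{1/3-\sigma}). \tag{14}
$$

When $Q$ and $d_i$ are counted in atoms, the limit is $Q=K\sum_i\lfloor d_i/K\rceil$.

*Proof.* Put $\eta=f-\rho$. The energy above the frozen state is exactly

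$$
\mathcal E=\langle\eta,A\eta\rangle+\frac12\int\big[(n-m)^2+n\theta_x^2\big]dx+\kappa f_+f_-(1-\cos\varphi). \tag{15}
$$

While $\mathcal E$ is small, we have $f\ge c$ and $\|\eta\|_{H^1}^2+\|\theta_x\|_2^2\le C\mathcal E$. The phase is then continuous on each half-line, and we take it to vanish at infinity.

Assume $\sigma<1/3$, and put $\nu=\epsilon^{1/3-\sigma}$ and $\bar{\mathcal E}(t)=\epsilon+\sup_{[0,t]}\mathcal E$. We work up to the first time, if any, at which $\bar{\mathcal E}=\epsilon^{1-\sigma}$. Steps (i) and (ii) derive Eq. (14) from this bound. Steps (iii) and (iv) show that the bound is never reached.

*(i) Phase and transfer.* Let $\Delta N_\pm=N_\pm(s)-N_\pm(0)$. We claim that

$$
\Sigma_\pm:=\theta_\pm\pm q-\Delta N_\pm=O(\nu). \tag{16}
$$

On the right define $\Sigma(x,t)=\theta+\int_0^tj\,dt_1$. It vanishes initially, and $\Sigma_x=\theta_x+m(x,0)-n$. Therefore

$$
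\Sigma(x,t)=\Sigma_++O\big(\sqrt{x\mathcal E}+e^{-x}\big). \tag{17}
$$

For $x>R$, Eqs. (2) give

$$
\Sigma_t-\Sigma_x=\tfrac12(\ln f)_{xx}+\Big[1-m(x,0)+(n-1)\theta_x-\tfrac12\theta_x^2+\frac{f_x^2}{2n}\Big].
$$

Let $\ell=\epsilon^{-1/3}$. On $x>\ell$, the bracket is $O(\bar{\mathcal E})$ in $L^1$, and $\ln f$ is $O(\bar{\mathcal E}^{1/2})$ in $L^2$. Let $\zeta$ be a smooth bump of unit integral, scaled to the interval $[\ell,2\ell]$. Testing the equation at times $t_1\le t$ against $\zeta(x+t_1-t)$ gives

$$
\Big|\int\zeta\,\Sigma(x,t)\,dx\Big|\le Ct\big(\bar{\mathcal E}\ell^{-1}+\bar{\mathcal E}^{1/2}\ell^{-5/2}\big)\le C\nu .
$$

With Eq. (17), this proves the claim for $\Sigma_+$. Reflection gives it for $\Sigma_-$.

*(ii) Counting slips.* Put $y=\Delta N_+-\Delta N_--2q$. By Eqs. (13) and (16),

$$
\varphi=y+\Sigma_+-\Sigma_-=y+O(\nu),\qquad \dot y=-2\kappa f_+f_-\sin\varphi+O(\epsilon). \tag{18}
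$$

Fix $c_0>0$ such that every $2d_i$ is at least $3c_0$ from the odd multiples of $\pi$. For an integer $w$, let $z=|y-2\pi w|$. Equation (18) implies

$$
\dot z\le C\epsilon-c\kappa z\qquad\text{whenever}\quad C\nu\le z\le\pi-c_0 .
$$

There are two consequences within this range. First, $z$ grows by at most $O(\tau+\nu)$ over an $s$-interval of length $\tau$. Second, where $\kappa$ is bounded below, $z$ falls to $O(\nu)$ in a time $t=O(|\ln\epsilon|)$ and stays there.

Choose a small fixed $\tau$, so that $\kappa$ is monotone on $[s_i-\tau,s_i]$ and on the reopening interval $[\bar s_i,\bar s_i+\tau]$. Initially $y=0$. If $y=2\pi w+O(\nu)$ at $s_i-\tau$, then $y=2\pi w+O(\tau+\nu)$ at $s_i$. While the gate is closed, $q$ is constant and $y$ changes by exactly $-2d_i$.

For small $\tau$ and $\epsilon$, it follows that $y$ stays within $\pi-2c_0$ of $2\pi(w-\lfloor d_i/\pi\rceil)$ throughout the reopening interval. It then relaxes to within $O(\nu)$ of that value. Induction on $i$ gives Eq. (14), because $y=-2Q$ at $s_f$.

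We record two by-products. The phases $\theta_\pm$ are bounded, by Eq. (16) and the bound on $y$. Also, on each reopening interval,

$$
1-\cos\varphi\le C\sin^2\varphi . \tag{19}
$$

*(iii) Escape of radiation.* Here we use a localized momentum, as in stability proofs for dark solitons [18]. For $x>R$, Eqs. (2) imply $\partial_t[(n-1)\theta_x]+\Pi_x=0$, where

$$
\Pi=\Big(n-\frac12\Big)\theta_x^2+\frac12(n-1)^2+\Big(1+\frac1{2n}\Big)f_x^2-\frac14\partial_x^2(n-1-\ln n).
$$

Let $\ell_0=(\ln\epsilon)^2$ and $\chi=(1+e^{\ell_0-x})^{-1}$, so that $|\chi_{xxx}|\le\chi_x$. Test the conservation law against $\chi$, cut off near $x=\ell_0/2$. The cutoff errors are smaller than any power of $\epsilon$.

In this region $n$ is close to one, so $0\le n-1-\ln n\le(n-1)^2$. After two integrations by parts, the last term of $\Pi$ is therefore absorbed by the second. The weighted momentum itself is $O(\bar{\mathcal E})$. Hence

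$$
\int_0^t\!dt_1\int_{\ell_0}^{\ell_0+1}\big[\theta_x^2+f_x^2+(n-1)^2\big]dx\le C\bar{\mathcal E}(t).
$$

Let $S_+$ be the average of $\Sigma$ against a smooth bump on $[\ell_0,\ell_0+1]$, and let $S_-$ be its mirror image. By Eqs. (2), $\dot S_+^2$ is at most a constant times the inner integral above. Put $\tilde\varphi=y+S_+-S_-$. Equations (17) and (18) give

$$
|\tilde\varphi-\varphi|^2\le C\ell_0\bar{\mathcal E},\qquad \dot{\tilde\varphi}=-2\kappa f_+f_-\sin\varphi+G,\qquad \int_0^tG^2dt_1\le C\bar{\mathcal E}(t).
$$

Multiplying by $\sin\tilde\varphi$ and using Young's inequality, we obtain for $\kappa>0$

$$
\frac{d}{dt}(1-\cos\tilde\varphi)\le-c\kappa\sin^2\varphi+C\kappa\ell_0\bar{\mathcal E}+CG^2/\kappa . \tag{20}
$$

*(iv) Work done by the pump.* Since $\rho$ is a critical point of the energy,

$$
\dot{\mathcal E}=\epsilon\big[\langle\psi,H'\psi\rangle-\langle\rho,H'\rho\rangle\big]=2\epsilon\langle H'\rho,\eta\rangle+\dot\kappa f_+f_-(1-\cos\varphi)+O(\epsilon\mathcal E).
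$$

For real $\zeta\in H^1$, the weak form of the phase equation is

$$
-\int\zeta f\theta_t\,dx=\langle\zeta,L\eta\rangle+O\big(\mathcal E\|\zeta\|_{H^1}\big).
$$

Take $\zeta=m'/f$, which equals $2\rho'+O(\sqrt{\mathcal E})$ in $H^1$. Differentiating the frozen equation gives $L\rho'=-H'\rho$. Therefore

$$
2\langle H'\rho,\eta\rangle=\int m'\theta_t\,dx+O(\mathcal E).
$$

The integrals $\int m'\theta\,dx$ and $\int m''\theta\,dx$ are bounded, because $\theta_\pm$ are. Integrating by parts in time thus gives

$$
\mathcal E(t)\le\mathcal E(t_0)+C\epsilon+\int_{t_0}^t\big[C\epsilon\mathcal E+\dot\kappa f_+f_-(1-\cos\varphi)\big]dt_1 . \tag{21}
$$

Outside the reopening intervals, $\dot\kappa\le C\epsilon\kappa$. There Eqs. (15) and (21) let $\bar{\mathcal E}$ grow by at most a constant factor. Now fix $0<\gamma<1/4$ and divide each reopening interval into three stages.

(a) While $\kappa\le\epsilon^{1-2\gamma}$, the gate term in Eq. (21) contributes at most $C\epsilon^{1-2\gamma}$.

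(b) Let $\epsilon^{1-2\gamma}\le\kappa\le\epsilon^{2\gamma}$. Extend $\kappa$ by zero to the left of $\bar s_i$, so that its supremum on $(-\infty,s]$ is $\kappa(s)$. The Landau–Kolmogorov inequality on this half-line states that $\|\kappa'\|_\infty\le C_p\|\kappa\|_\infty^{1-1/p}\|\partial_s^p\kappa\|_\infty^{1/p}$. Taking $p\ge1/\gamma$ gives

$$
\dot\kappa\le C\epsilon\kappa^{1-\gamma}\le C\epsilon^{1-\gamma}\kappa .
$$

Integrating Eq. (20) over this stage, up to time $t$, gives

$$
\int\kappa\sin^2\varphi\,dt_1\le C+C\ell_0\epsilon^{2\gamma-1}\bar{\mathcal E}(t).
$$

By Eq. (19), the gate term contributes at most $C\epsilon^{1-\gamma}+C\ell_0\epsilon^\gamma\bar{\mathcal E}(t)$. Since $\ell_0\epsilon^\gamma\to0$, the second part is absorbed on the left after taking the supremum in Eq. (21).

(c) Once $\kappa\ge\epsilon^{2\gamma}$, we bound the gate term by $(\dot\kappa/\kappa)\mathcal E$. Gronwall's inequality gives a growth factor of at most $C\epsilon^{-2\gamma}$.

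Since $\bar{\mathcal E}\ge\epsilon$, each reopening multiplies $\bar{\mathcal E}$ by at most $C\epsilon^{-4\gamma}$. Hence $\bar{\mathcal E}\le C\epsilon^{1-4J\gamma}$. Choose $\gamma$ with $4J\gamma<\sigma$. For small $\epsilon$, the value $\epsilon^{1-\sigma}$ is then never reached. ∎

The simplest example has four strokes: close the gate, raise a barrier on its right, open the gate, and lower the barrier. If raising the barrier expels $N_e$ atoms, the transfer per cycle tends to

$$
Q=K\big\lfloor N_e/2K\big\rceil\ \text{atoms}. \tag{22}
$$

This is a staircase with steps at $N_e=K,3K,5K,\dots$. The plateau heights do not depend on the barrier shape or on the timing of the strokes. Every plateau is attainable. Indeed, any smooth $\rho>0$ with $\rho-1$ compactly supported in $x>0$ is the frozen state of $V=\rho_{xx}/2\rho+1-\rho^2$, so $N_e$ can be prescribed freely.

**Feasibility analysis:** The $^{87}$Rb cloud of Ref. [4] has 1000 atoms, $\omega_r=2\pi\times5.1$ kHz, and a Thomas–Fermi half-length of $587\,l_r$, where $l_r=\sqrt{\hbar/M\omega_r}$. At its center $n_0\simeq1.3/l_r$ and $gn_0\simeq0.086\,\hbar\omega_r$, which gives $K\simeq14$.

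The value $\epsilon=0.05$ then corresponds to a period of about 46 ms. In a uniform channel with the same density and half-length, sound returns to the pump after about 125 ms, so the leads are effectively open for two cycles. The scale of Eq. (6) is $(K/\pi)\epsilon^2\simeq0.01$ atoms per cycle, whereas the first plateau of Eq. (22) carries about 14. The gated pump is the more promising experiment.

These figures only set scales, since we have not evaluated the constants in the error terms. The theorems concern the zero-temperature mean-field equation, infinite leads and a fixed number of cycles. Theorem 2 models the gate as a tunnel junction. Quantum and thermal phase slips lie outside this description.

**Conclusions:** We have extended the theory of bosonic pumps from the ideal gas to the interacting NLSE, without expanding in the barrier strength. An open pump has no geometric term, and its leading transfer follows from the stationary density alone through Eqs. (5) and (6). A closing gate restores adiabatic transport through phase slips, each of which carries $K$ atoms. Measuring the step height would determine the Luttinger parameter by counting atoms.
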